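\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\begin{document}

\title{Shortest reconfiguration sequences for independent sets in cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Two independent sets of a graph can sometimes be transformed into each other
by adding and removing one vertex at a time, with every intermediate set
independent and of size at least $k$. For cographs, Bonsma showed in 2014 that
the existence of such a sequence can be decided in quadratic time, and asked
for the complexity of finding a \emph{shortest} one. We answer this question
with a dichotomy in the clique number. The problem is in P for cographs of
clique number at most two, and is NP-complete already for cographs of clique
number three. The same holds for token jumping.

On both sides of the dichotomy, a shortest sequence may have to remove
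vertices that lie in both sets and add vertices that lie in neither. Together
with known results, our theorem shows that for a connected graph $H$, shortest
token jumping on $H$-free graphs is in P if $H$ is a path on at most three
vertices and is NP-hard otherwise.
\end{abstract}

\section{Introduction}
An independent set of a graph can be pictured as a placement of tokens on
pairwise non-adjacent vertices. \emph{Independent set reconfiguration} asks how
one placement can be turned into another by small changes, each of which
preserves independence~\cite{HD05,IDH11,KMM12}.

Under \emph{token addition and removal} (TAR), a step adds or removes one
token, and at least $k$ tokens must be present at all times. Under
\emph{token jumping} (TJ), a step moves one token to any unoccupied vertex.
For either rule one can ask whether the target can be reached at all, and how
many steps are needed. We settle the second question for \emph{cographs}, the
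graphs with no induced path on four vertices.

\section{Background and motivation}

\subsubsection{Reconfiguration in cographs}
Reachability under TAR and TJ is PSPACE-complete, even in perfect
graphs~\cite{IDH11,KMM12}. For cographs on $n$ vertices, Bonsma~\cite{Bon16}
gave an $O(n^2)$ algorithm and proved that the distance between two sets is
linear in $n$ whenever it is finite. He closed with two questions about
cographs, asking for the complexity of deciding
\begin{itemize}
\item whether two given independent sets are joined by a TAR sequence of
length at most $\ell$, and
\item whether all independent sets of size at least $k$ are reachable from one
another.
\end{itemize}
Bonamy and Bousquet~\cite{BB14} gave a polynomial-time algorithm for the second
problem. Later, Belmonte et al.~\cite{BHLOO20} showed that reachability is
fixed-parameter tractable in the modular-width, a parameter that is bounded on
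cographs. To our knowledge the first question has remained open. Our answer
implies that, unless P${}={}$NP, these reachability algorithms have no
counterpart for distances, even at constant modular-width.

\subsubsection{Shortest sequences}
Kami\'nski, Medvedev and Milani\v{c}~\cite{KMM12} proved that in an
even-hole-free graph the TJ distance between independent sets $A$ and $B$ of
equal size is always $|A\setminus B|$. In contrast, Bousquet et
al.~\cite{BHIM19} showed that computing the TJ distance is NP-hard in line
graphs, where reachability is easy~\cite{IDH11}.

Cographs may contain four-cycles, and these force detours, as Bonsma
observed~\cite{Bon16}. Tokens can enter one side of a join only after the other
side has been cleared. To clear it, one may first have to make room for tokens
in an unrelated part of the graph. For reachability, one can make as much room
as possible. For distances, one must choose where to make it, and we show that
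this choice can encode an exact cover.

\subsubsection{Gains before losses}
Our algorithm rearranges a sequence so that the changes that gain tokens come
before those that lose tokens. Normal forms of this kind are well known.
Gopalan et al.~\cite{GKMP09} have one for NAND-free Boolean formulas, which
Mouawad et al.~\cite{MNPR17} use to compute shortest flip sequences, and
Johnson's rule for two-machine scheduling~\cite{Joh54} has the same shape.
Here the normal form is only a first step, because the sizes of the gains and
losses must also be chosen, and the best order depends on that choice.

\section{Computing shortest reconfiguration sequences}

\subsection{Preliminaries}
The \emph{join} of two disjoint graphs is their union together with all edges
between them. Cographs are exactly the graphs built from single vertices by
disjoint unions and joins~\cite{CLS81}. It follows that every component of a
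triangle-free cograph is complete bipartite, if we regard an isolated vertex as
a complete bipartite graph with one empty side. We write $n$ for the number of
vertices of the input graph.

\begin{definition}
A \emph{$k$-sequence} from $A$ to $B$ is a sequence $A=I_0,I_1,\ldots,I_L=B$ of
independent sets of size at least $k$, each obtained from the previous one by
adding or removing one vertex. Its \emph{length} is $L$.
\end{definition}

We refer to the indices as \emph{times}, and call a subgraph \emph{empty} at
time $t$ if it has no vertex in $I_t$. A $k$-sequence with $W$ additions has
length $2W+|A|-|B|$, so minimizing length is the same as minimizing additions.

The input to \textsc{Shortest TAR} is a graph, integers $k$ and $\ell$ in
binary, and independent sets $A$ and $B$ of size at least $k$. The question is
whether there is a $k$-sequence from $A$ to $B$ of length at most $\ell$.
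\textsc{Shortest TJ} asks, for $|A|=|B|$, whether $\ell$ jumps suffice.
We use two known facts.

\begin{lemma}[\cite{KMM12}]\label{lem:tj}
If $|A|=|B|=k+1$, then $A$ can be transformed into $B$ by at most $t$ jumps if
and only if there is a $k$-sequence from $A$ to $B$ of length at most $2t$.
\end{lemma}

\begin{lemma}[\cite{Bon16}]\label{lem:diam}
If a cograph has a $k$-sequence from $A$ to $B$, then it has one of length at
most $4n-2k$.
\end{lemma}

We can now state the dichotomy.

\begin{theorem}\label{thm:main}
On cographs of clique number at most $\omega$, both \textsc{Shortest TAR} and
\textsc{Shortest TJ} are in P if $\omega\le 2$ and NP-complete if
$\omega\ge 3$. Both are NP-complete on the class of all cographs.
\end{theorem}

A graph is \emph{$H$-free} if it has no induced copy of $H$.

\begin{corollary}
Let $H$ be a connected graph. \textsc{Shortest TJ} on $H$-free graphs is in P
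if $H$ is a path on at most three vertices, and is NP-hard otherwise.
\end{corollary}
\begin{proof}
If $H$ is a path on at most three vertices, then $H$-free graphs are
even-hole-free and the distance is $|A\setminus B|$~\cite{KMM12}. If $H$ is a
longer path, then all cographs are $H$-free and Theorem~\ref{thm:main} applies.
If $H$ is the claw or a subdivision of it, then all line graphs are $H$-free,
and the problem is NP-hard on those~\cite{BHIM19}. For every other connected
$H$, TJ reachability on $H$-free graphs is PSPACE-complete~\cite{BBM24}, and
reachability is the case $\ell=2^n$.
\qed
\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:tj} and~\ref{lem:diam}
together with Theorems~\ref{thm:hard} and~\ref{thm:poly} below. We give the
reduction first and the algorithm afterwards.

\subsection{The hard case}

\begin{theorem}\label{thm:hard}
\textsc{Shortest TAR} is NP-complete on cographs of clique number three, even
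when $|A|=|B|=k+1$.
\end{theorem}
\begin{proof}
Membership in NP follows from Lemma~\ref{lem:diam}. We reduce from the
NP-complete problem \textsc{Exact Cover by 3-Sets}~\cite{GJ79}. We are given
three-element subsets $S_1,\ldots,S_N$ of $\{1,\ldots,m\}$, where $m=3d$ and
$N\ge1$, and must decide whether $d$ of them partition $\{1,\ldots,m\}$. Put
\[
r=7mN,\qquad M=\frac{m(m+1)}{2},\qquad w_j=\sum_{e\in S_j}e,\qquad z_j=4r-w_j .
\]
Note that $w_j\le 3m$.

The graph will have one component for each set, containing one gadget for each
element of the set. A short sequence will have to clear exactly $d$ of these
components and use exactly their $m$ gadgets. The bound $k$ will force the
$t$-th gadget used to represent an element that is at most $t$, while the bound
$\ell$ will force these elements to sum to at least $M$.

\medskip\noindent\emph{Construction.}
For each $j$ and each $e\in S_j$, the \emph{gadget} $(j,e)$ is a complete
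bipartite graph with a \emph{small side} of size $r+e$ and a \emph{large side}
of size $r+e+1$. Let $Z_j$ be the disjoint union of the three gadgets of $S_j$
and $r-2w_j$ further vertices. Let $C_j$ consist of these further vertices and
the three small sides, so that $|C_j|=z_j$. The graph $G$ is the disjoint union
of the following graphs.
\begin{itemize}
\item For each $j$, the join $H_j$ of $Z_j$ with an independent set $Y_j$ of
size $z_j+r$.
\item A complete bipartite graph $F_1$ with sides $P_1$ and $Q_1$, of sizes
$r+m+1$ and $4r+m$.
\item A complete bipartite graph $F_2$ with sides $P_2$ and $Q_2$, both of size
$(d+4)r$.
\item Two sets $D$ and $E$ of isolated vertices, of sizes $4r-1$ and $r$.
\end{itemize}
This is a cograph of polynomial size and clique number three. Let
\[
A=D\cup P_1\cup P_2\cup\bigcup_j C_j,\qquad
B=E\cup Q_1\cup Q_2\cup\bigcup_j C_j .
\]
Then $|A|=|B|$, since $|D|+|P_1|=5r+m=|E|+|Q_1|$. We set $k=|A|-1$ and
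\[
W=9dr+m(r+1)-M,\qquad \ell=2\bigl(|B\setminus A|+W\bigr).
\]

\medskip\noindent\emph{From an exact cover to a sequence.}
Let $\{S_j: j\in T\}$ be an exact cover. Call $|I|-k$ the \emph{surplus} of the
current set $I$. To \emph{replace} one set of tokens by another, we remove the
first and then add the second. This respects the bound $k$ if the surplus is at
least the size of the first set. Starting from $A$, we do the following.
\begin{enumerate}
\item Add $E$. The surplus becomes $r+1$.
\item For $e=1,\ldots,m$, take the gadget $(j,e)$ with $j\in T$ and replace its
small side by its large side. The surplus is $r+e$ before this replacement and
$r+e+1$ after it.
\item Replace $P_1$ by $Q_1$. The surplus goes from $r+m+1$ to $4r+m$.
\item For each $j\in T$, replace the $z_j+3\le 4r+m$ tokens in $Z_j$ by $Y_j$.
Each replacement raises the surplus by $r-3$, so it ends at $(d+4)r$.
\item Replace $P_2$ by $Q_2$. The surplus is again $(d+4)r$.
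\item For each $j\in T$, replace $Y_j$ by $C_j$. Each replacement lowers the
surplus by $r$ and starts at a surplus of at least $5r\ge|Y_j|$.
\item Remove $D$. The surplus goes from $4r$ to $1$, and we have reached $B$.
\end{enumerate}
Outside the graphs $H_j$ we made $|B\setminus A|$ additions. Since
$\sum_{j\in T}w_j=M$, the number of additions inside them is
\[
\sum_{e=1}^m(r+e+1)+\sum_{j\in T}(2z_j+r)=m(r+1)+M+9dr-2M=W .
\]
The sequence therefore has length $\ell$.

\medskip\noindent\emph{From a sequence to an exact cover.}
Consider a $k$-sequence from $A$ to $B$ of length at most $\ell$. Every vertex
of $B\setminus A$ must be added, and none lies in any $H_j$. Hence at most $W$
additions take place in the graphs $H_j$.

Call $F_1,F_2,H_1,\ldots,H_N$ the \emph{main} components. At a time when the
current set is $I$, the \emph{excess} of a subgraph $K$ is
$|I\cap V(K)|-|A\cap V(K)|$. The excess of $G$ is at least $-1$ and that of
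$D\cup E$ is at most $r$. So, at all times,
\begin{equation}\label{eq:excess}
\text{the main components have total excess at least $-(r+1)$.}
\end{equation}
A gadget is \emph{full} if its whole large side is occupied. A full gadget has
excess $1$, and any other gadget has excess at most $0$. If $Y_j$ is empty, the
excess of $H_j$ is at most the total excess of its gadgets. If $Y_j$ is not
empty, then $Z_j$ is empty and the excess of $H_j$ is at most $r$.

A token can enter $Q_1$, $Q_2$ or $Y_j$ only after the component containing
that set has been empty. Let $\tau_1$ be the first time at which some main
component is empty. Up to and including time $\tau_1$, the sets $Q_1$, $Q_2$
and all $Y_j$ are empty, so only full gadgets contribute positive excess. Every
main component contains at least $r+m+1$ vertices of $A$. By~\eqref{eq:excess},
at least $m$ gadgets are thus full at time $\tau_1$.

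Let $\Gamma_1,\ldots,\Gamma_m$ be the first $m$ distinct gadgets to become
full, in that order, and let $e_t$ be the element of $\Gamma_t$. Before
$\Gamma_t$ first becomes full, and hence before $\tau_1$, there is a time at
which it is empty. Its excess is then $-(r+e_t)$, and at most $t-1$ gadgets are
full. By~\eqref{eq:excess} we have $-(r+e_t)+t-1\ge-(r+1)$, that is,
\begin{equation}\label{eq:order}
e_t\le t\qquad\text{for } t=1,\ldots,m.
\end{equation}

Now let $\tau_2$ be a time at which $F_2$ is empty, and let $I$ be the set at
that time. Let $T=\{j: I\cap Y_j\neq\emptyset\}$. Call a gadget $(j,e)$
\emph{stray} if $j\notin T$ and the gadget is full at some time in the
sequence. Let $g\le 3N$ be the number of stray gadgets. At time $\tau_2$, the
excess of $F_2$ is $-(d+4)r$, that of $F_1$ is at most $3r-1$, and the graphs
$H_j$ with $j\notin T$ have total excess at most $g$. So~\eqref{eq:excess}
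gives
\begin{equation}\label{eq:outer}
\sum_{j\in T}\bigl(|I\cap Y_j|-z_j\bigr)\ \ge\ dr-g .
\end{equation}
Each term on the left is at most $r$, and $g<r$. Therefore $|T|\ge d$.

We count additions in four pairwise disjoint sets of vertices.
\begin{itemize}
\item The sets $C_j$ with $j\in T$ are empty at time $\tau_2$ and are contained
in $B$. They receive at least $\sum_{j\in T}z_j$ additions.
\item By~\eqref{eq:outer}, the sets $Y_j$ with $j\in T$ receive at least
$\sum_{j\in T}z_j+dr-g$.
\item The large sides of $\Gamma_1,\ldots,\Gamma_m$ receive at least
$m(r+1)+\sum_t e_t$.
\item The small sides of the stray gadgets are emptied and are contained in
$B$. They receive at least $g(r+1)$.
\end{itemize}
The sum of these four bounds is at most $W$. Substituting $z_j=4r-w_j$ and the
value of $W$, we obtain
\begin{equation}\label{eq:budget}
8r(|T|-d)+gr+M+\sum_{t=1}^m e_t\ \le\ 2\sum_{j\in T}w_j .
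\end{equation}
The right side is at most $6mN<r$. Hence $|T|=d$ and $g=0$. As there are no
stray gadgets, $\Gamma_1,\ldots,\Gamma_m$ are precisely the $3d$ gadgets
$(j,e)$ with $j\in T$. So $\sum_t e_t=\sum_{j\in T}w_j$,
and~\eqref{eq:budget} becomes $\sum_t e_t\ge M$. With~\eqref{eq:order}, this
forces $e_t=t$ for every $t$. Thus $\{S_j:j\in T\}$ is an exact cover.
\qed
\end{proof}

\subsection{The polynomial-time algorithm for triangle-free cographs}
From now on, $G$ is a disjoint union of complete bipartite graphs. Detours are
needed even here. Let $G$ be the disjoint union of $K_{1,2}$ and $K_{2,2}$, and
let $k=2$. Let $A$ and $B$ each consist of the centre of $K_{1,2}$ and one side
of $K_{2,2}$, with opposite sides in $A$ and $B$. To empty $K_{2,2}$, we must
first trade the centre for the two leaves, and afterwards trade back. The
distance is $10$, although $A$ and $B$ differ in only four vertices.

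\subsubsection{Notation}
Number the components $1,\ldots,c$. Let $A_i$ and $B_i$ be the parts of $A$ and
$B$ in component $i$, with sizes $a_i$ and $b_i$. The component is
\emph{crossed} if $A_i$ and $B_i$ are non-empty and lie on opposite sides, and
\emph{aligned} otherwise. Name its sides $X_i$ and $Y_i$ so that
$A_i\subseteq X_i$ in the crossed case and $A_i\cup B_i\subseteq X_i$ in the
aligned case. Put $x_i=|X_i|$ and $y_i=|Y_i|$.

\begin{definition}
A \emph{profile} of component $i$ is a list of integers, called \emph{levels},
of one of the following forms.
\begin{itemize}
\item For a crossed component, $(p,q)$ with $a_i\le p\le x_i$ and
$b_i\le q\le y_i$.
\item For an aligned component, $(h)$ with $|A_i\cup B_i|\le h\le x_i$.
\item For an aligned component, $(p,h,q)$ with $a_i\le p\le x_i$,
$b_i\le q\le x_i$ and $x_i<h\le y_i$.
\end{itemize}
Its \emph{cost} is the sum of its levels minus $a_i$. A \emph{selection}
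consists of one profile for each component, and its cost is the sum of their
costs.
\end{definition}

In a selection, $p_i$, $h_i$ and $q_i$ denote the first, the highest and the
last level of component $i$. An \emph{event} is the passage of a component from
one level to the next. It is a \emph{rise} if the level does not decrease, and
a \emph{fall} otherwise. A component has at most one rise, from $p_i$ to $h_i$,
and at most one fall, from $h_i$ to $q_i$. If it has no rise then $p_i=h_i$,
and if it has no fall then $q_i=h_i$.

A \emph{schedule} is an ordering of all events that respects the order within
each profile. It is \emph{valid} if, at each event, the current levels of all
the other components sum to at least $k$. It is \emph{canonical} if every rise
precedes every fall.

\subsubsection{Overview of the algorithm}
We first show that the problem is equivalent to finding a cheapest selection
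with a valid canonical schedule. This is not yet suitable for dynamic
programming. The rises and the falls may need different orders, and both orders
depend on the profiles being chosen.

We get around this by giving each component a number, its \emph{key}, that lies
between the two levels of each of its events. An exchange argument shows that
the keys of some optimal selection appear in a short list that can be written
down in advance. Once the components are sorted by key, we can test in one pass
whether the rises and the falls can be scheduled, even though the schedule
itself need not follow the order of the keys.

\subsubsection{Sequences and schedules}

\begin{lemma}\label{lem:realize}
If a selection of cost $W$ has a valid schedule, then there is a $k$-sequence
from $A$ to $B$ with $W$ additions. In this sequence, for each crossed
component $i$, the largest numbers of tokens on $X_i$ and on $Y_i$ are $p_i$
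and $q_i$.
\end{lemma}
\begin{proof}
For each level choose a set of that size in the component. Successive sets lie
on alternate sides, beginning with $X_i$. The first contains $A_i$ and the last
contains $B_i$. The bounds in the definition of a profile make this possible.

Start by enlarging each $A_i$ to its first set. At each event, remove the
current set of the component and then add its next set. Finally, shrink each
last set to $B_i$. The number of tokens is at least $|A|$ in the first stage
and at least $|B|$ in the last. During the events it is at least $k$, by
validity. The number of additions in each component is the cost of its profile.
\qed
\end{proof}

\begin{lemma}\label{lem:canonical}
Given a $k$-sequence from $A$ to $B$ with $W$ additions, there is a selection
of cost at most $W$ with a valid canonical schedule. Moreover, for each crossed
component $i$, its levels $p_i$ and $q_i$ are the largest numbers of tokens on
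$X_i$ and on $Y_i$ in the given sequence.
\end{lemma}
\begin{proof}
Let $n_i(t)$ be the number of tokens in component $i$ at time $t$. If the
component is ever empty, let $t_i$ and $t_i'$ be the first and last such times.

If component $i$ is crossed, choose $p_i$ and $q_i$ as in the statement. At
least $p_i-a_i$ additions occur in $X_i$ and at least $q_i$ in $Y_i$. The
component is empty at some time. Its tokens lie in $X_i$ up to time $t_i$ and
in $Y_i$ from time $t_i'$ on.

If component $i$ is aligned, let $h=\max_t n_i(t)$. If $h\le x_i$, use the
single level $\max\{h,|A_i\cup B_i|\}$. At least $h-a_i$ additions occur, and
also at least $|B_i\setminus A_i|$, which covers the cost. If $h>x_i$, the
maximum is attained on $Y_i$, so the component is empty both at some earlier
and at some later time. Its tokens lie in $X_i$ up to time $t_i$ and from time
$t_i'$ on. Let $p$ and $q$ be the maxima of $n_i$ over these two periods, and
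use the profile $(p,h,q)$. There are at least $p-a_i$ additions before $t_i$,
at least $h$ between $t_i$ and $t_i'$, and at least $q$ after $t_i'$.

The selection thus costs at most $W$. We have $n_j(t)\le h_j$ for all $j$ and
$t$. If $j$ has a rise, then $n_j(t)\le p_j$ for $t\le t_j$. If $j$ has a fall,
then $n_j(t)\le q_j$ for $t\ge t_j'$.

Schedule the rises in order of $t_i$ and then the falls in order of $t_i'$,
breaking ties arbitrarily. At the rise of $i$, any other component $j$ is
either at level $h_j$, or at level $p_j$ with $t_j\ge t_i$. In both cases its
level is at least $n_j(t_i)$. Since $n_i(t_i)=0$, these levels sum to at least
$k$. At the fall of $i$, any other component $j$ is either at level $h_j$, or
at level $q_j$ with $t_j'\le t_i'$. Its level is at least $n_j(t_i')$, and the
sum is again at least $k$.
\qed
\end{proof}

Call a selection \emph{feasible} if it has a valid canonical schedule. By the
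two lemmas, the minimum number of additions equals the minimum cost of a
feasible selection.

\subsubsection{Keys}
An integer $\kappa$ is a \emph{key} for a profile if, for each event of the
profile, $\kappa$ lies in the closed interval between the two levels of that
event. A selection \emph{fits} a vector $(\kappa_1,\ldots,\kappa_c)$ if each
$\kappa_i$ is a key for the profile of component $i$.

Let $\mathcal K$ be the set of vectors in $\{0,\ldots,n\}^c$ that have
$\kappa_i=x_i$ for every aligned $i$ and satisfy one of the following
conditions:
\begin{itemize}
\item[(1)] $\kappa_i=\max\{a_i,b_i\}$ for all crossed $i$, with at most one
exception;
\item[(2)] $\kappa_i=\min\{x_i,y_i\}$ for all crossed $i$.
\end{itemize}
The set $\mathcal K$ has $O(n^2)$ members and depends only on the input.

\begin{lemma}\label{lem:keys}
If there is a feasible selection, then some feasible selection of minimum cost
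fits a vector in $\mathcal K$.
\end{lemma}
\begin{proof}
Take a feasible selection of minimum cost and a valid schedule for it. For
crossed $i$, let $\pi(i)$ be the position of its only event. Call a crossed
component \emph{padded} if $p_i>a_i$ and $q_i>b_i$, and \emph{loose} if
$p_i<x_i$ and $q_i<y_i$. Suppose that $i$ is padded, $j$ is loose and $i\ne j$.
We change their levels and keep the order of the events.

If $\pi(i)<\pi(j)$, decrease $p_i$ by one and increase $p_j$ by one. The sum
tested at an event grows by one if its position is at least $\pi(i)$ and less
than $\pi(j)$, and is unchanged otherwise. If $\pi(j)<\pi(i)$, decrease $q_i$
by one and increase $q_j$ by one. The tested sum grows by one at positions
greater than $\pi(j)$ and at most $\pi(i)$, and is unchanged otherwise.

In both cases we get a selection of the same cost, and the schedule stays
valid. The sum of $\pi(i)(p_i-q_i)$ over all crossed $i$ strictly increases, so
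the change can be repeated only finitely often. At the end, either at most one
component is padded or no component is loose. The schedule may no longer be
canonical. However, applying Lemma~\ref{lem:realize} and then
Lemma~\ref{lem:canonical} gives a feasible selection of no greater cost with
the same profiles on all crossed components.

It remains to find keys for this selection. The number $x_i$ is a key for every
profile of an aligned component. For a crossed component, a key is any integer
between $p_i$ and $q_i$. If $i$ is not padded, then $p_i=a_i$ or $q_i=b_i$, so
\[
\min\{p_i,q_i\}\le\max\{a_i,b_i\}\le\max\{p_i,q_i\}.
\]
If $i$ is not loose, then $p_i=x_i$ or $q_i=y_i$, so
\[
\min\{p_i,q_i\}\le\min\{x_i,y_i\}\le\max\{p_i,q_i\}.
\]
If at most one component is padded, we therefore get a vector of type (1),
using $p_i$ as the key of a padded component $i$. Otherwise no component is
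loose, and we get the vector of type (2).
\qed
\end{proof}

Keys are useful because they give a short test for feasibility. For
$0\le t\le c$, define
\[
U_t=\sum_{j\le t}h_j+\sum_{j>t}p_j-k,\qquad
V_t=\sum_{j\le t}h_j+\sum_{j>t}q_j-k .
\]

\begin{lemma}\label{lem:test}
Suppose that a selection fits a vector with
$\kappa_1\le\cdots\le\kappa_c$. It is feasible if and only if both of the
following hold for every $t\in\{0,\ldots,c-1\}$.
\begin{itemize}
\item[(R)] If some component $j>t$ has a rise, then some such $j$ has
$p_j\le U_t$.
\item[(F)] If some component $j>t$ has a fall, then some such $j$ has
$q_j\le V_t$.
\end{itemize}
\end{lemma}
\begin{proof}
Between the rises and the falls of a canonical schedule, every component $j$ is
at level $h_j$. So the two parts can be ordered independently. We show that the
rises have a valid order exactly when (R) holds for all $t$. Reading the falls
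backwards, the same proof with $q$ in place of $p$ gives (F).

For a set $S$ of components that have rises, let
\[
s(S)=\sum_{j\in S}h_j+\sum_{j\notin S}p_j-k .
\]
This function is non-decreasing in $S$. It equals $U_t$ when $S$ consists of
all components $j\le t$ that have a rise. After the components in $S$ have
risen, the rise of $j\notin S$ is allowed exactly when $s(S)\ge p_j$, and in
that case $s(S\cup\{j\})\ge h_j$.

Suppose that a valid order exists, and let $j$ be the first component in it
with $j>t$. The set $S$ of its predecessors lies in $\{1,\ldots,t\}$. Hence
$p_j\le s(S)\le U_t$, which is (R).

Conversely, assume (R). Perform allowed rises for as long as possible, and let
$S$ be the set of components that have risen. Suppose that some rise remains,
and let $t+1$ be the smallest index of a component whose rise remains. Then
$s(S)\ge U_t$. By (R), some $j>t$ with a rise has $p_j\le U_t\le s(S)$. No
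remaining rise is allowed, so $j\in S$. Just after $j$ rose, the value of $s$
was at least $h_j$. Therefore
\[
s(S)\ \ge\ h_j\ \ge\ \kappa_j\ \ge\ \kappa_{t+1}\ \ge\ p_{t+1}.
\]
So the rise of $t+1$ is allowed, a contradiction.
\qed
\end{proof}

\subsubsection{Efficiently computing a shortest sequence}
Suppose that profiles have been chosen for the components $t+1,\ldots,c$. Their
\emph{summary} is the tuple
\[
(\bar p,\bar h,\bar q,u,v)=\Bigl(\sum_{j>t}p_j,\ \sum_{j>t}h_j,\
\sum_{j>t}q_j,\ \min_{\substack{j>t\\ j\text{ has a rise}}}p_j,\
\min_{\substack{j>t\\ j\text{ has a fall}}}q_j\Bigr),
\]
where an empty minimum is $\infty$. If the \emph{peak}
$\Lambda=\sum_{j=1}^c h_j$ is known, then $U_t=\Lambda-\bar h+\bar p-k$ and
$V_t=\Lambda-\bar h+\bar q-k$. Accordingly, we call a summary
\emph{$\Lambda$-good} if
\[
\bigl(u=\infty\ \text{ or }\ u\le\Lambda-\bar h+\bar p-k\bigr)
\quad\text{and}\quad
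\bigl(v=\infty\ \text{ or }\ v\le\Lambda-\bar h+\bar q-k\bigr).
\]
Algorithm~\ref{alg:main} tries every vector of keys and every peak, and keeps a
cheapest choice of profiles for each good summary.

\begin{algorithm}
\caption{\textsc{ShortestSequence}$(G,k,A,B)$}
\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A triangle-free cograph $G$ and independent sets $A,B$ of size at
least $k$.
\ENSURE A shortest $k$-sequence from $A$ to $B$, if there is one.
\FORALL{$\kappa\in\mathcal K$ and $\Lambda\in\{0,\ldots,n\}$}
  \STATE Renumber the components so that $\kappa_1\le\cdots\le\kappa_c$.
  \STATE Let $\mathcal T_c$ contain only the empty choice, with summary
  $(0,0,0,\infty,\infty)$.
  \FOR{$t=c$ down to $1$}
    \STATE Extend each choice in $\mathcal T_t$ by each profile of component
    $t$ with key $\kappa_t$.
    \STATE For each $\Lambda$-good summary obtained, put one cheapest extension
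    with that summary in $\mathcal T_{t-1}$.
  \ENDFOR
  \STATE Record every selection in $\mathcal T_0$ with $\bar h=\Lambda$.
\ENDFOR
\STATE If nothing was recorded, report that $B$ is unreachable and stop.
\STATE Schedule a cheapest recorded selection as in the proof of
Lemma~\ref{lem:test}.
\STATE Return the sequence given by Lemma~\ref{lem:realize}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:poly}
In a triangle-free cograph, we can find a shortest $k$-sequence from $A$ to
$B$, or decide that none exists, in polynomial time.
\end{theorem}
\begin{proof}
Fix $\kappa$ and $\Lambda$. By Lemma~\ref{lem:test}, a selection that fits
$\kappa$ and has peak $\Lambda$ is feasible exactly when the summaries of all
its suffixes are $\Lambda$-good. So every recorded selection is feasible.

The summary of an extension depends only on the old summary and the new
profile, and costs are additive. Nothing is lost, then, by keeping one cheapest
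choice per summary. If some feasible selection fits $\kappa$ and has peak
$\Lambda$, the algorithm records one of no greater cost. By
Lemma~\ref{lem:keys}, it records a feasible selection of minimum cost whenever
a feasible selection exists. Lemmas~\ref{lem:realize} and~\ref{lem:canonical}
now show that the output is correct.

There are $O(n^3)$ pairs $(\kappa,\Lambda)$ and $O(n^5)$ summaries, and the
components have $O(n^3)$ profiles in total. Hence $O(n^{11})$ extensions are
examined. The last two steps also take polynomial time.
\qed
\end{proof}

\section{Final remarks}
In cographs, reachability and connectivity can be decided in polynomial time
and finite distances are linear, yet computing a distance is NP-hard. The
reduction nests one join inside another. Clearing the outer join pays for the
removals in three gadgets at once, and those gadgets are needed at unrelated
moments. Without triangles there is no such nesting, and a single key places
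each component in the dynamic program.

We have not tried to optimize the running time. We leave open the complexity on
disjoint unions of complete multipartite graphs, where a component can make a
detour through a third side and our exchange argument no longer supplies the
keys. It would also be worth knowing whether distances in cographs admit a
polynomial-time approximation scheme.

\end{document}
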